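\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Classification of constantly curved minimal two-spheres]
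{Classification of constantly curved minimal two-spheres in unitary groups and complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all minimal immersions of constant curvature of $S^2$ into the unitary groups $\U(n)$ and the complex Grassmannians, with no restriction on the dimension, the uniton number or the ramification. Each of them is obtained from an orthogonal sum of Veronese curves by two closed formulas, a Darboux transformation and a dilation. The parameters are chosen successively in linear spaces and are otherwise subject only to inequalities. We also show that the holomorphic spheres of curvature $4/d$ form a compact moduli space of dimension $(d-1)^2$, that curvature $4/d$ and uniton number $r$ occur together exactly when $d\geq r(r+1)(r+2)/6$, and that $\U(4)$ contains a constantly curved minimal sphere which is not $S^1$-invariant.
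\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of minimal two-spheres of constant curvature in $\U(n)$ and in the complex Grassmannians, which are totally geodesic in $\U(n)$. In space forms the corresponding problem has a rigid answer. E. Calabi showed that such a sphere in $S^n$ is a Bor\r{u}vka sphere \cite{calabi67}, and that a holomorphic one in $\CP^n$ is a Veronese curve \cite{calabi53}. By the work of S. Bando and Y. Ohnita \cite{BO} and of J. Bolton et al. \cite{BJRW}, all the others in $\CP^n$ belong to Veronese sequences.

Rigidity fails in higher rank. Q.-S. Chi and Y. Zheng \cite{CZ} found continuous families of holomorphic examples in $G_2(\C^4)$, a target which was treated in full by Z. Li and Z.-H. Yu \cite{LY}. In $G_2(\C^5)$ even the holomorphic case is only partly understood; see \cite{JP,DHZ} and the study of degree six by Q.-S. Chi, Z. Xie and Y. Xu \cite{CXX}. In arbitrary dimension, O. Macia, Y. Nagatomo and M. Takahashi \cite{MNT} described the holomorphic examples in quadrics, and X. Jiao and Z. Jie \cite{JJ} recently gave algebraic models for all the examples in quadrics and quaternionic projective spaces. These targets are modelled on Grassmannians of two-planes. For unitary groups, R. Pacheco and M. U. Rehman \cite{PR} related the problem to a class of holomorphic curves in Grassmannians, and solved it in $\U(3)$ under an unramifiedness condition. Explicit formulas for all harmonic two-spheres in $\U(n)$ are known \cite{anand,FSW}, but in such formulas constancy of the curvature is a large system of nonlinear equations.

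We solve this system for all $n$ at once, in two steps. In Section \ref{sec:reduction}, Theorem \ref{thm:pairs}, we write every harmonic two-sphere in a unitary group as
$$\psi=I-2D(I+\Lambda^*)^{-1}\pi_X^\perp(I-\Lambda)^{-1}D,\qquad D=(I-\Lambda\Lambda^*)^{1/2}.$$
Here $X$ is a holomorphic curve in a Grassmannian inducing the same metric as $\psi$, and $\Lambda$ is an arbitrary point of the closed unit ball of a linear space attached to $X$. In Section \ref{sec:darboux} we encode a curve $X$ of degree $d$ by three $d\times d$ matrices, and we define a Darboux transformation
$$(A,P,Q)\longmapsto(A,\;P+u^*\Omega^{-1}u,\;Q+v^*\Omega^{-1}v)$$
which preserves the induced metric. The central result, Theorem \ref{thm:holomorphic}, is that \emph{every constantly curved holomorphic two-sphere in every complex Grassmannian is a Darboux transform of an orthogonal sum of Veronese curves}. Together, the two steps give the classification, Theorem \ref{thm:main}.

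The answer is of the same kind as that of M. do Carmo and N. Wallach \cite{dCW} for minimal immersions between spheres. The parameters are constrained by positivity conditions, and the dimension of the target is the rank of an explicit matrix. We do not enumerate the rank strata for a prescribed $n$, and different parameters may give the same immersion. In Section \ref{sec:moduli} we compute the dimension of the holomorphic moduli space and find the exact relation between curvature and uniton number. We also show that the $S^1$-invariance proved in \cite{PR} for $\U(3)$ fails in $\U(4)$.

Several of our tools come from other subjects. Section \ref{sec:reduction} combines the theory of K. Uhlenbeck \cite{uhlenbeck} and G. Segal \cite{segal} with the functional model of a contraction \cite{NF}. The matrix pencils of Section \ref{sec:darboux} are Hermitian versions of the resolutions of sheaves on $\CP^1\times\CP^1$ studied by R. Bielawski and L. Schwachh\"ofer \cite{BS}. The Darboux transformation is a form of the linkage relation in M. Liv\v{s}ic's theory of commuting operators \cite{LKMV}, and V. Vinnikov \cite{vinnikov} used transformations of this kind to relate the determinantal representations of a smooth plane curve. In our problem the relevant curve is everywhere nonreduced: it is a multiple of a conic without real points. The absence of real points allows us to reach every solution from the Veronese curves.

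\section{Preliminaries}

As in \cite{PR}, we give $\U(n)$ the metric $\frac18\tr(\xi\eta^*)$. Two maps $\psi,\psi':S^2\to\U(n)$ are \emph{congruent} if $\psi'=a\psi b$ with $a,b\in\U(n)$ constant. Maps into unitary groups of possibly different sizes are \emph{stably congruent} if they become congruent after adding identity blocks.

Fix the coordinate $z$ on $S^2=\C\cup\{\infty\}$. Harmonic maps of $S^2$ are weakly conformal. We call such a map \emph{constantly curved of degree $d$} if it induces the metric
\begin{equation}\label{round}
\frac{d}{(1+z\bar z)^2}\,dzd\bar z,\qquad d>0.
\end{equation}
It is then a minimal immersion of curvature $4/d$. Every minimal immersion of $S^2$ with constant curvature has this form after a reparametrization. Rotations of $S^2$ preserve \eqref{round}.

Let $\cH_+=\cH_+(\C^n)\subset L^2(S^1,\C^n)$ be the Hardy space in the variable $\lambda$. We use the following facts from \cite{uhlenbeck,segal}; see also \cite[\S2]{PR}. A harmonic map $\psi:S^2\to\U(n)$, with $\frac12\psi^{-1}d\psi=A_zdz+A_{\bar z}d\bar z$, has an \emph{extended solution} $\Psi_\lambda:S^2\to\U(n)$, $\lambda\in S^1$, satisfying
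\begin{equation}\label{extended}
\Psi_\lambda^{-1}d\Psi_\lambda=(1-\lambda^{-1})A_zdz+(1-\lambda)A_{\bar z}d\bar z,\qquad \Psi_1=I.
\end{equation}
It is unique up to a constant loop on the left, and $\Psi_{-1}$ is congruent to $\psi$. It can be chosen so that $W=\Psi\cH_+$ satisfies
\begin{equation}\label{model}
\begin{gathered}
\lambda^r\cH_+\subset W\subset\cH_+,\qquad \lambda W\subset W,\\
\partial_{\bar z}\Gamma(W)\subset\Gamma(W),\qquad \lambda\partial_z\Gamma(W)\subset\Gamma(W)
\end{gathered}
\end{equation}
for some $r$, where $\Gamma$ denotes local sections. One can also arrange that $W$ is \emph{normalized}, meaning that its fibers span $\cH_+$. The least possible $r$ is the \emph{uniton number} of $\psi$. Conversely, a smooth subbundle satisfying \eqref{model} is $\Psi\cH_+$ for a unique extended solution, which is polynomial in $\lambda$.

\subsection{Holomorphic curves in Grassmannians}
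Let $V$ be a finite-dimensional Hermitian space. We identify $G_k(V)$ with its image in $\U(V)$ under the Cartan embedding $X\mapsto\pi_X-\pi_X^\perp$. By a \emph{curve} we mean a nonconstant holomorphic map $X:S^2\to G_k(V)$, or the corresponding subbundle of $S^2\times V$. Its induced metric is
$$\partial_z\partial_{\bar z}\log\|x_1\wedge\dots\wedge x_k\|^2\,dzd\bar z$$
for any holomorphic frame $x_1,\dots,x_k$. Its area is $\pi\deg X$, where $\deg X=-c_1(X)$.

A curve is \emph{reduced} if its fibers span $V$ and have zero intersection. Any curve becomes reduced after removing constant orthogonal summands of $X$ and $X^\perp$, and this does not affect the metric. By \cite[Lemma 3.1]{PR} and its proof, if $W$ in \eqref{model} is the orthogonal sum of a curve $X$ and a constant subspace, then $\psi$ and $X$ induce the same metric.

We write $V^m_0,\dots,V^m_m$ for the Veronese sequence in $\CP^m$. For $j<m$, the osculating curve $V^m_0\oplus\dots\oplus V^m_j$ is reduced and constantly curved of degree $(j+1)(m-j)$. Composing it with a rotation gives a unitarily equivalent curve \cite{BJRW}.

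Finally, we recall Kalman's realization theorem \cite[Chapter 6]{kailath}. A rational matrix function $\Phi$ with $\Phi(\infty)=0$ can be written as
\begin{equation}\label{realization}
\Phi(z)=C(z-A)^{-1}B .
\end{equation}
The realization is \emph{minimal} if $A$ has the least possible size. In that case $\det(z-A)$ is the least common denominator of all the minors of $\Phi$, and $(A,B,C)$ is unique up to the substitutions $(b^{-1}Ab,b^{-1}B,Cb)$. Minimality is equivalent to the condition that
\begin{equation}\label{hautus}
\text{the block rows $(z-A,\;B)$ and $(z-A^*,\;C^*)$ are surjective for all $z\in\C$}.
\end{equation}
It is also equivalent to $\bigcap_j\ker CA^j=\bigcap_j\ker B^*A^{*j}=0$.

\section{Reduction to holomorphic curves and contractions}\label{sec:reduction}

For a reduced curve $X$ in $V$, consider the linear space
\begin{equation}\label{algebra}
\fA(X)=\{\Lambda\in\End V\;:\;\Lambda X\subset X,\ \ \Lambda\partial_z\Gamma(X)\subset\Gamma(X)\}.
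\end{equation}
Its elements are nilpotent. Indeed, let $X^{(j)}$ be the subbundle generically spanned by the derivatives of order at most $j$ of holomorphic sections of $X$. Then $\Lambda X^{(j+1)}\subset X^{(j)}$, and $X^{(j)}=V$ for large $j$. So $\Lambda^jV$ is a constant subspace of $X$, and hence zero.

By a \emph{pair} $(X,\Lambda)$ we mean a reduced curve $X$ together with some $\Lambda\in\fA(X)$ of operator norm $\|\Lambda\|\leq1$. For a pair we put $D=(I-\Lambda\Lambda^*)^{1/2}$ and
\begin{equation}\label{psi}
\psi_{X,\Lambda}=I-2D(I+\Lambda^*)^{-1}\pi_X^\perp(I-\Lambda)^{-1}D .
\end{equation}

\begin{theorem}\label{thm:pairs}
The map $\psi_{X,\Lambda}$ takes values in $\U(V)$ and is harmonic. The assignment $(X,\Lambda)\mapsto\psi_{X,\Lambda}$ is a bijection from unitary equivalence classes of pairs to stable congruence classes of nonconstant harmonic maps of $S^2$ into unitary groups. Moreover:
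\begin{enumerate}
\item $\psi_{X,\Lambda}$ and $X$ induce the same metric;
\item the uniton number of $\psi_{X,\Lambda}$ is the least $r$ with $\Lambda^r=0$;
\item the class of $\psi_{X,\Lambda}$ contains a map into $\U(n)$ if and only if $\rank D\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first attach a pair to a nonconstant harmonic map $\psi$. Let $\cH_{\max}$ be the closed span, and $\cH_{\min}$ the intersection, of the fibers of $W=\Psi\cH_+$. Put
$$V=\cH_{\max}/\cH_{\min},\qquad X=W/\cH_{\min},$$
and let $\Lambda$ be induced by multiplication by $\lambda$. By \eqref{model} this is a pair, and $\Lambda^r=0$. Changing $\Psi$, or replacing $\psi$ by a congruent map, multiplies $W$ by a constant unitary loop. Adding an identity block to $\psi$ adds a constant summand to $W$. Hence the class of the pair depends only on the stable congruence class of $\psi$.

Now let $(X,\Lambda)$ be any pair, with $\Lambda^r=0$. Take $\cH_+=\cH_+(\im D)$ and define
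$$\iota:V\to\cH_+,\qquad \iota x=D(I-\lambda\Lambda^*)^{-1}x=\sum_{j<r}\lambda^jD\Lambda^{*j}x .$$
Since $\|Dy\|^2=\|y\|^2-\|\Lambda^*y\|^2$, the map $\iota$ is an isometry. It intertwines $\Lambda^*$ with the backward shift. So $\cH_0=\cH_+\ominus\iota V$ is invariant under $\lambda$ and contains $\lambda^r\cH_+$, and $\lambda\iota x\equiv\iota\Lambda x$ modulo $\cH_0$. It follows that
$$W=\iota X\oplus\cH_0=\cH_+\ominus\iota X^\perp$$
satisfies \eqref{model}. Thus $W=\Psi\cH_+$ for an extended solution $\Psi$. As $X$ is reduced, the pair attached to $\Psi_{-1}$ is $(X,\Lambda)$.

We compute the reproducing kernel of $\cH_+\ominus\Psi\cH_+=\iota X^\perp$ from each of its two descriptions. For $|\lambda|,|\mu|<1$ this gives
$$\frac{I-\Psi_\lambda\Psi_\mu^*}{1-\lambda\bar\mu}=D(I-\lambda\Lambda^*)^{-1}\pi_X^\perp(I-\bar\mu\Lambda)^{-1}D\quad\text{on }\im D.$$
Letting $\mu\to1$ and $\lambda\to-1$, we see that $\psi_{X,\Lambda}$ equals $\Psi_{-1}$ on $\im D$. It is the identity on $\ker D$.

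It remains to show that a harmonic map $\psi:S^2\to\U(n)$ is stably congruent to the map constructed from its own pair. Take $W$ normalized and identify $V$ with $\cH_+(\C^n)\ominus\cH_{\min}$. Then $\Lambda^*$ is the restriction of the backward shift, so the constant term of $x\in V$ satisfies
$$\|x(0)\|^2=\|x\|^2-\|\Lambda^*x\|^2=\|Dx\|^2.$$
We may therefore embed $\im D$ isometrically in $\C^n$ so that $x(0)=Dx$. The $j$th coefficient of $x$ is then $D\Lambda^{*j}x$, that is, $x=\iota x$. Hence $W=\cH_+(\C^n)\ominus\iota X^\perp$, and $\psi$ is congruent to $\psi_{X,\Lambda}|_{\im D}\oplus I$. This proves the bijection and (3). Statements (1) and (2) follow from the two constructions.
\end{proof}

\begin{lemma}\label{lem:grass}
A harmonic map $\psi$ with pair $(X,\Lambda)$ is congruent to a map into a complex Grassmannian if and only if there is a unitary involution $\varepsilon$ of $V$ with $\varepsilon X=X$ and $\varepsilon\Lambda=-\Lambda\varepsilon$.
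\end{lemma}

\begin{proof}
We use Uhlenbeck's symmetry $\lambda\mapsto-\lambda$. Suppose that $\psi^2=I$, and choose $\Psi$ with $\Psi_\lambda(z_0)=I$. The matrices $A_z$ and $A_{\bar z}$ anticommute with $\psi$, so $\psi(z_0)\Psi_{-\lambda}\psi$ solves the differential equation in \eqref{extended}. It equals $I$ at $z_0$, and hence equals $\Psi_\lambda$. Thus $h(\lambda)\mapsto\psi(z_0)h(-\lambda)$ preserves $W$ and induces the required $\varepsilon$.

Conversely, such an $\varepsilon$ commutes with $D$, and $\varepsilon(\iota x)(-\lambda)=(\iota\varepsilon x)(\lambda)$. So the extended solution constructed above satisfies $\varepsilon\Psi_{-\lambda}\cH_+=\Psi_\lambda\cH_+$. Hence $\varepsilon\Psi_{-\lambda}=\Psi_\lambda c$ with $c$ independent of $\lambda$. Taking $\lambda=1$ and then $\lambda=-1$ gives $(\varepsilon\Psi_{-1})^2=I$.
\end{proof}

\section{Darboux transforms of Veronese curves}\label{sec:darboux}

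\subsection{Curves and triples}
A \emph{triple} $(A,P,Q)$ consists of three $d\times d$ matrices, with $P$ and $Q$ Hermitian. It is \emph{positive} if $P\geq0$ and $Q\geq0$. It is \emph{equivalent} to each of the triples
\begin{equation}\label{gauge}
(b^{-1}Ab,\;b^{-1}P(b^*)^{-1},\;b^*Qb),\qquad b\in\GL_d(\C).
\end{equation}
With $w$ a second complex variable, put
$$M=\begin{pmatrix}Q&w-A^*\\ z-A&-P\end{pmatrix},\qquad L(z)=A^*-Q(z-A)^{-1}P,$$
\begin{equation}\label{tau}
\tau(z,w)=(-1)^d\det M=\det(z-A)\det(w-L(z)).
\end{equation}
The triple is \emph{admissible} if $\tau=(1+zw)^d$. A positive triple defines the subbundle
\begin{equation}\label{curve}
X(z)=\big\{\big(\xi,\;Q^{1/2}(z-A)^{-1}P^{1/2}\xi\big):\xi\in\im P\big\}\subset \im P\oplus\im Q .
\end{equation}

\begin{lemma}\label{lem:triples}
A reduced constantly curved curve of degree $d$ has $\deg X=d$. Formula \eqref{curve} gives a bijection from equivalence classes of positive admissible triples of size $d$ to unitary equivalence classes of such curves.
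\end{lemma}

\begin{proof}
The first statement follows by computing the area. Let $X$ be any reduced curve, and split $V=X(\infty)\oplus X(\infty)^\perp$. Then $X$ is the graph of a rational function $\Phi$ with $\Phi(\infty)=0$. Take a minimal realization \eqref{realization}, and put $P=BB^*$ and $Q=C^*C$. By \eqref{tau},
\begin{equation}\label{plucker}
\tau(z,\bar z)=|\det(z-A)|^2\det\big(I+\Phi(z)^*\Phi(z)\big).
\end{equation}
Up to sign, the Pl\"ucker coordinates of $X$ are $1$ and the minors of $\Phi$. Thus \eqref{plucker} is the squared norm of a nowhere vanishing polynomial Pl\"ucker lift, and $A$ has size $\deg X$. If $X$ induces \eqref{round}, then $\log\tau(z,\bar z)-d\log(1+z\bar z)$ is harmonic on $\C$ and tends to $0$ at infinity. So it vanishes, and the triple is admissible.

The equivalence class of the triple is determined by that of $X$, by uniqueness of minimal realizations. Since $X$ is reduced, $B$ and $C^*$ are injective. They are therefore determined by $P$ and $Q$ up to unitary factors, and $X$ is unitarily equivalent to \eqref{curve}.

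Conversely, take a positive admissible triple, and put $B=P^{1/2}|_{\im P}$ and $C^*=Q^{1/2}|_{\im Q}$. By \eqref{plucker}, the curve \eqref{curve} induces \eqref{round}. So it has degree $d$, and the realization is minimal. A constant vector of $X$ has the form $(\xi,0)$ with $CA^jB\xi=0$ for all $j$, and therefore vanishes. In the same way $X^\perp$ contains no nonzero constant vector. Thus $X$ is reduced.
\end{proof}

In particular, $\dim V=\rank P+\rank Q\leq2d$.

\subsection{The Darboux transformation}
Let $(A,P_0,Q_0)$ be a triple. Let $\sZ,\sW$ be commuting $N\times N$ matrices such that $\sZ$ and $\sW^*$ have no common eigenvalue. Let $u,v$ be $N\times d$ matrices satisfying
\begin{equation}\label{vessel}
\sZ v=vA-uQ_0,\qquad \sW u=uA^*+vP_0 .
\end{equation}
By the assumption on the eigenvalues, the linear equation
\begin{equation}\label{sylvester}
\sZ\Omega-\Omega\sW^*=uv^*
\end{equation}
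has a unique solution $\Omega$. When $\Omega$ is invertible, we set
\begin{equation}\label{darboux}
P=P_0+u^*\Omega^{-1}u,\qquad Q=Q_0+v^*\Omega^{-1}v .
\end{equation}

\begin{lemma}\label{lem:darboux}
The matrix $\Omega$ is Hermitian. If it is invertible, the matrices $L_0(z)$ and $L(z)$ of the triples $(A,P_0,Q_0)$ and $(A,P,Q)$ are conjugate over $\C(z)$. In particular, the two triples have the same polynomial $\tau$.
\end{lemma}

\begin{proof}
Put $\Theta=\sW\Omega-\Omega\sZ^*+vu^*$. By \eqref{sylvester} and \eqref{vessel},
$$\sZ\Theta-\Theta\sW^*=\sW uv^*-uv^*\sZ^*+\sZ vu^*-vu^*\sW^*=0 .$$
Hence $\Theta=0$. Taking adjoints shows that $\Omega^*$ solves \eqref{sylvester}, so $\Omega^*=\Omega$.

Let $w$ act on $\C(z)^d$ by $L_0(z)$. We write lists of elements of this space as rows, on which matrices act from the right. Let $f_0$ be the standard basis, and put $g_0=-f_0Q_0(z-A)^{-1}$. Then
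\begin{equation}\label{relations0}
zg_0=g_0A-f_0Q_0,\qquad wf_0=f_0A^*+g_0P_0 .
\end{equation}
Together with the adjoints of \eqref{vessel}, these relations give
$$wf_0v^*+zg_0u^*=f_0v^*\sZ^*+g_0u^*\sW^*.$$
Hence the row $\varphi=f_0v^*(z-\sW^*)^{-1}$ satisfies
\begin{equation}\label{phi}
\varphi\,(z-\sW^*)=f_0v^*,\qquad \varphi\,(w-\sZ^*)=-g_0u^* .
\end{equation}
Define
\begin{equation}\label{newbasis}
f'=f_0-\varphi\,\Omega^{-1}u,\qquad g'=g_0-\varphi\,\Omega^{-1}v .
\end{equation}
From \eqref{vessel}--\eqref{darboux} and $\Theta=0$ we obtain
$$\sW^*\Omega^{-1}v=\Omega^{-1}(vA-uQ),\qquad \sZ^*\Omega^{-1}u=\Omega^{-1}(uA^*+vP).$$
Therefore, by \eqref{relations0} and \eqref{phi},
\begin{equation}\label{relations1}
\begin{aligned}
zg'&=g_0A-f_0Q-\varphi\,\sW^*\Omega^{-1}v=g'A-f'Q,\\
wf'&=f_0A^*+g_0P-\varphi\,\sZ^*\Omega^{-1}u=f'A^*+g'P .
\end{aligned}
\end{equation}
Eliminating $g'$ gives $wf'=f'L(z)$. Finally, $f'$ is a basis over $\C(z)$, because it tends to $f_0$ as $z\to\infty$.
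\end{proof}

\subsection{Darboux data}
Let $J_m$ be the $m\times m$ matrix with $J_me_j=e_{j+1}$ for $j<m$ and $J_me_m=0$. The Veronese curve $V^m_0$ corresponds to the triple
\begin{equation}\label{veronese}
\Big(J_m,\ \diag(1,0,\dots,0),\ \diag\big(\tbinom m1,\tbinom m2,\dots,\tbinom mm\big)\Big).
\end{equation}
For this triple, the equations \eqref{vessel} on the columns of $u$ and $v$ read
$$\sW u_1=v_1,\qquad \sW u_j=u_{j-1}\ \ (j>1),\qquad v_{j+1}=\sZ v_j+\tbinom mju_j\ \ (1\leq j\leq m),$$
with $v_{m+1}=0$. Putting $t=u_m$, we find that the solutions are exactly
\begin{equation}\label{uv}
u_j=\sW^{m-j}t,\qquad v_j=\sW^{m-j+1}\sum_{i=0}^{j-1}\binom mi(\sZ\sW)^{j-1-i}t,\qquad 1\leq j\leq m,
\end{equation}
where $t$ is any vector with $(I+\sZ\sW)^mt=0$.

\begin{definition}\label{def:datum}
A \emph{Darboux datum} of degree $d$ consists of:
\begin{enumerate}
\item a partition $d=d_1+\dots+d_l$ and a nilpotent matrix $\sS$ of some size $N\geq0$, which may be taken in Jordan form;
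\item an invertible matrix $\sZ$ commuting with $\sS$ and having no pair of antipodal eigenvalues $a$, $-1/\bar a$;
\item vectors $t_i\in\ker\sS^{d_i}$, for $1\leq i\leq l$.
\end{enumerate}
Given a datum, put $\sW=\sZ^{-1}(\sS-I)$. Let $(A,P_0,Q_0)$ be the block diagonal sum of the triples \eqref{veronese} for $m=d_1,\dots,d_l$. Let the $i$th blocks of columns of $u$ and $v$ be given by \eqref{uv} with $m=d_i$ and $t=t_i$. Define $\Omega$ by \eqref{sylvester}.

The datum is \emph{positive} if $\Omega$ is invertible and the matrices \eqref{darboux} satisfy $P\geq0$ and $Q\geq0$. Its \emph{curve} is then \eqref{curve}.
\end{definition}

By Lemmas \ref{lem:triples} and \ref{lem:darboux}, the curve of a positive datum is reduced and constantly curved of degree $d$. For $N=0$ it is the orthogonal sum $V_0^{d_1}\oplus\dots\oplus V_0^{d_l}$.

\begin{example}
Take $d=d_1=N=2$, $\sS=J_2$, $t_1=e_1$ and $\sZ=I-(1+\frac1{2x})\sS$, with $x$ real and nonzero. Then $\det\Omega=-1/(4x)$ and
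$$P=\begin{pmatrix}x&-x\\-x&x+1+x^{-1}\end{pmatrix},\qquad Q=\begin{pmatrix}x-1+x^{-1}&x\\x&x\end{pmatrix}.$$
The datum is positive for $0<x\leq1$. Applying \eqref{gauge} with $b=I-J_2$ shows that its curve is unitarily equivalent, up to constant summands, to the graph of
$$\begin{pmatrix}\sqrt{1-x}\,z^{-1}&0\\ xz^{-2}&\sqrt{1+x}\,z^{-1}\end{pmatrix}.$$
These are among the spheres of curvature $2$ in $G_2(\C^4)$ found in \cite{CZ}.
\end{example}

\section{Constantly curved minimal immersions of $S^2$ into $\U(n)$}\label{sec:classification}

We now prove that the construction of Section \ref{sec:darboux} is exhaustive. We attach to each curve a Hermitian module with a family of lattices. We show that the module is that of a sum of Veronese curves, and we read off the Darboux datum from the difference between the two families of lattices.

\subsection{The Hermitian module of a curve}
On $\CP^1\times\CP^1$, with coordinates $(z,w)$, consider the involution $\sigma(z,w)=(\bar w,\bar z)$. Its fixed set is $S^2$. For a rational matrix function $h$, let $h^*$ be the rational function $p\mapsto h(\sigma p)^*$; thus $z^*=w$. Put $s=1+zw$, and let $\Delta$ be the closure of $\{s=0\}$. The coordinate $z$ identifies $\Delta$ with $\CP^1$, and $\sigma$ acts on $\Delta$ as the antipodal map $z\mapsto-1/\bar z$. The points of $\Delta$ other than
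$$q_1=(\infty,0),\qquad q_2=(0,\infty)=\sigma q_1$$
are called \emph{finite}. Rotations of $S^2$ extend to automorphisms of $\CP^1\times\CP^1$ which commute with $\sigma$ and act transitively on $\Delta$.

Let $\cO\subset\C(z,w)$ be the ring of functions having no pole along $\Delta$. It is a discrete valuation ring with uniformizer $s$. For $p\in\Delta$, let $\cO_p$ be the ring of functions regular at $p$. Let $\cO_p(*\Delta)$ be the ring of functions whose poles near $p$ lie in $\Delta$. Then
\begin{equation}\label{hartogs}
\cO\cap\cO_p(*\Delta)=\cO_p .
\end{equation}
We call a class in $\C(z,w)/\cO$ \emph{tame at $p$} if it has a representative in $\cO_p(*\Delta)$.

Let $X$ be a reduced constantly curved curve of degree $d$. The projection $\pi_X$ extends from $S^2$ to a rational function of $(z,w)$. Define
$$\cM_X=\frac{\cO\otimes V}{\{a:\pi_Xa\in\cO\otimes V\}},\qquad \langle a,b\rangle=b^*\pi_Xa\in\C(z,w)/\cO .$$
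This is an $\cO$-module of finite length with a nondegenerate form satisfying $\langle b,a\rangle=\langle a,b\rangle^*$. For $p\in\Delta$, the \emph{lattice} $F_p\subset\cM_X$ is the image of $\cO_p\otimes V$. These objects are compatible with rotations and with unitary equivalences. We also put
$$\cE_1=\Big\{a\in\bigcap_{p\in\Delta}F_p: wa\in F_{q_2}\Big\},\qquad \cE_2=\Big\{a\in\bigcap_{p\in\Delta}F_p: za\in F_{q_1}\Big\}.$$
For rows $f,g$ of $d$ elements of $\cM_X$, let $[f,g]$ be the matrix over $\C(z)$ with entries
$$[f,g]_{ij}=\operatorname{Res}_{w=-1/z}\langle f_j,g_i\rangle\,dw.$$

\begin{lemma}\label{lem:module}
Let $(A,P,Q)$ be a triple of $X$. Then $\cM_X$ is isometric to $\cO^{2d}/M\cO^{2d}$ with the form $b^*M^{-1}a$. Under this isometry the standard generators form two rows $f,g$ of length $d$, and the following statements hold.
\begin{enumerate}
\item We have $zg=gA-fQ$, $wf=fA^*+gP$ and $[f,g]=I$. The row $f$ is a basis of $\cM_X$ over $\C(z)$, and $g$ is a basis over $\C(w)$.
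\item For finite $p$, the $\cO_p$-module $F_p$ is generated by $f$ and $g$.
\item For any $p\in\Delta$, an element $a$ lies in $F_{\sigma p}$ if and only if $\langle b,a\rangle$ is tame at $p$ for all $b\in F_p$.
\item The rows $f$ and $g$ are bases over $\C$ of $\cE_1$ and $\cE_2$ respectively, and $\cE_1\cap\cE_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X$ as the graph of a minimal realization \eqref{realization} with $P=BB^*$ and $Q=C^*C$. Define $E:V\to\C^{2d}$ by $E(\xi,\eta)=(C^*\eta,B\xi)$. For $w=\bar z$, the equation $M(a,b)=E(\xi,\eta)$ gives
$$Ca=\Phi(\xi+B^*b),\qquad B^*b=\Phi^*(\eta-Ca).$$
This says that $(\xi+B^*b,Ca)$ is the orthogonal projection of $(\xi,\eta)$ onto $X$. Thus
$$\pi_X=\pi_{X(\infty)}+E^*M^{-1}E .$$
A row vector $(\alpha^*,\beta^*)$ annihilating $E$ and $M(z,w)$ satisfies $\alpha^*(w-A^*,C^*)=0$ and $\beta^*(z-A,B)=0$. By \eqref{hautus} it is zero, so $(M,E)$ is surjective at every finite point $p$. Hence $E$ maps $\cO_p\otimes V$ onto $\cO_p^{2d}/M\cO_p^{2d}$, and $\cO\otimes V$ onto $\cO^{2d}/M\cO^{2d}$. The latter map preserves the forms, and the form on its target is nondegenerate. It therefore induces the asserted isometry, and (2) holds.

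The relations in (1) say that $(f,g)M=0$. Eliminating $g$ gives $\cM_X=\cO^d/(w-L)\cO^d$, where $\det(w-L)=(w+1/z)^d$. So $f$ is a basis over $\C(z)$, and the statement for $g$ is symmetric. The lower left block of $M^{-1}$ is $(w-L)^{-1}$, whose residue is $I$.

For (3), we may assume after a rotation that $p$ is finite. For $a\in\cO^{2d}$, the tameness condition means that $M^{-1}a=y+y'$ with $y\in\cO_{\sigma p}(*\Delta)^{2d}$ and $y'\in\cO^{2d}$. In that case $a-My'=My$ lies in $\cO_{\sigma p}^{2d}$ by \eqref{hartogs}. The converse holds because $M^{-1}$ has entries in $\C[z,w,s^{-1}]$.

For (4), let $F'$ be the $\cO_{q_1}$-span of $f$, and let $\mathfrak m$ be the maximal ideal of $\cO_{q_1}$. By (1), the entries of $zg$ lie in $F'$, and those of $fA^*$ lie in $\mathfrak mF'$. The module $F_{q_1}$ is generated by $fC^*$ and $gB$, and $(A^*,C^*)$ is surjective. So $F_{q_1}=F'$ by Nakayama's lemma. Symmetrically, $F_{q_2}$ is generated by $g$ and contains the entries of $wf$.

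Now let $\cO(i,j)$ be the sheaf associated with the divisor $i\{z=\infty\}+j\{w=\infty\}$, and consider the exact sequence
\begin{equation}\label{resolution}
0\longrightarrow\cO(0,0)^{2d}\xrightarrow{\ M\ }\cO(0,1)^d\oplus\cO(1,0)^d\longrightarrow\mathcal F\longrightarrow0 .
\end{equation}
The determinant of this map vanishes only on $\Delta$. By \eqref{hartogs}, the stalks of $\mathcal F$ embed in $\cM_X$, and we have just shown that they are the modules $F_p$. Hence
$$\cE_1=H^0(\mathcal F(0,-1)),\quad \cE_2=H^0(\mathcal F(-1,0)),\quad \cE_1\cap\cE_2=H^0(\mathcal F(-1,-1)).$$
The sheaves $\cO(-1,j)$ and $\cO(j,-1)$ have no cohomology, so (4) follows from the corresponding twists of \eqref{resolution}.
\end{proof}

\subsection{Comparison with Veronese curves}
The next lemma uses twice that $\sigma$ has no fixed point on $\Delta$.

\begin{lemma}\label{lem:compare}
After composing $X$ with a rotation, there is a sum of Veronese curves $X_0=V_0^{d_1}\oplus\dots\oplus V_0^{d_l}$ of degree $d$, with lattices $F^0_p$, and an isometric identification $\cM_X=\cM_{X_0}$ with the following property. For some finite set $\Sigma$ of finite points, disjoint from $\sigma\Sigma$,
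$$F_p\subset F_p^0\quad(p\in\Sigma),\qquad F_p\supset F^0_p\quad(p\in\sigma\Sigma),\qquad F_p=F_p^0\quad\text{otherwise}.$$
\end{lemma}

\begin{proof}
Let $m$ be the least integer with $s^m\cM_X=0$. By nondegeneracy and polarization, there is an element $e$ with $\langle e,e\rangle=hs^{-m}$, where $h$ is a unit of $\cO$. We may take $h=h^*$. Every $\langle a,e\rangle$ is a multiple of $\langle e,e\rangle$, so $\cO e\cong\cO/(s^m)$ is an orthogonal direct summand.

We claim that $\rho\rho^*h\equiv1\pmod{s^m}$ for some unit $\rho$. The divisor of $h|_\Delta$ is invariant under $\sigma$, which has no fixed point. So it equals $\mathfrak d+\sigma\mathfrak d$ for a divisor $\mathfrak d$ of degree zero. Choose $\rho\in\C(z)$ with divisor $-\mathfrak d$. Then $\rho\rho^*h$ is a nonzero real constant on $\Delta$. Since $zz^*=-1$ on $\Delta$, we can make this constant equal to $1$. Now $\rho\rho^*h=1+sh_1$ with $h_1=h_1^*\in\cO$. Multiplying $\rho$ by the binomial series for $(1+sh_1)^{-1/2}$, truncated at order $m$, proves the claim.

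By induction, $\cM_X$ is an orthogonal sum of cyclic modules whose generators satisfy $\langle e_i,e_i\rangle=s^{-d_i}$. By Lemma \ref{lem:module}(1), $\sum d_i=d$. For the triple \eqref{veronese} the module is generated by $f_m$, so it is cyclic of length $m$. The same normal form therefore holds for $X_0$, and we may identify $\cM_X$ with $\cM_{X_0}$ isometrically.

Express the generators of either family of lattices in terms of those of the other. The coefficients lie in $\cO$, and hence in $\cO_p$ for all but finitely many $p$. So $F_p=F_p^0$ outside a finite $\sigma$-invariant set. After a rotation, this set consists of finite points. Choose one point $p_j=(a_j,-1/a_j)$ from each of its $\sigma$-orbits, and put
$$\mu=\prod_j\frac{z-a_j}{w-\bar a_j},\qquad \Sigma=\{p_j\}_j\cup\{q_2\}.$$
Then $\mu\mu^*=1$, so multiplication by $\mu$ is an isometry. The function $\mu$ is regular at each point of $\Sigma$, vanishes at each $p_j$, and is a unit of $\cO_p$ for $p\notin\Sigma\cup\sigma\Sigma$.

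The $\cO_{p_j}$-module $(F_{p_j}+F^0_{p_j})/F^0_{p_j}$ is killed by $s^d$ and by a polynomial prime to $s$. It thus has finite length, and is killed by $\mu^\nu$ for large $\nu$. Compose our identification with $\mu^\nu$. Then $F_p\subset F_p^0$ on $\Sigma$, and $F_p=F_p^0$ outside $\Sigma\cup\sigma\Sigma$. The inclusion on $\sigma\Sigma$ follows from Lemma \ref{lem:module}(3). A last rotation makes all the points of $\Sigma$ finite. The rotations used replace $X_0$ only by unitarily equivalent curves.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:holomorphic}
Up to rotations and unitary equivalence, the reduced constantly curved holomorphic two-spheres of degree $d$ in complex Grassmannians are exactly the curves of the positive Darboux data of degree $d$. The partition of $d$ is determined by the curve.
\end{theorem}

\begin{proof}
We have seen that every positive datum gives such a curve $X$. By Lemma \ref{lem:darboux}, its module $\cM_X$ is isomorphic to $\bigoplus_i\cO/(s^{d_i})$, so $X$ determines the partition.

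Conversely, let $X$ be given, and take $X_0$ and $\Sigma$ as in Lemma \ref{lem:compare}. Let $(A_X,P_X,Q_X)$ be a triple of $X$, with generators $f,g$. Let $(A,P_0,Q_0)$ be the block diagonal triple of $X_0$, with matrix $M_0$ and generators $f_0,g_0$. The spaces $\cE_1,\cE_2$ will always refer to $X$.

\smallskip
\textbf{Step 1: the datum.} Consider the finite-dimensional $\C[z,w]$-module
$$T=\bigoplus_{p\in\Sigma}F_p^0/F_p\cong\C^N .$$
Let $\sZ,\sW$ be the matrices of multiplication by $z,w$, and let $u,v$ be the images of $f_0,g_0$. The summands of $T$ are supported at distinct points, so by Lemma \ref{lem:module}(2) the columns of $u$ and $v$ generate $T$. The matrix $\sS=I+\sZ\sW$ is nilpotent. The eigenvalues of $\sZ$ lie in $z(\Sigma)$, and those of $\sW^*$ lie in the disjoint set $z(\sigma\Sigma)$. The relations \eqref{relations0} give \eqref{vessel}, so each block of $u$ and $v$ has the form \eqref{uv}. We have therefore obtained a Darboux datum.

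As in \eqref{phi}, put
\begin{equation}\label{phi2}
\varphi=f_0v^*(z-\sW^*)^{-1}=-g_0u^*(w-\sZ^*)^{-1}.
\end{equation}
These two expressions show that the entries of $\varphi$ lie in $F_p^0$ for all $p\notin\sigma\Sigma$. They also show that the entries of $z\varphi$ lie in $F^0_{q_1}$, and those of $w\varphi$ in $F^0_{q_2}$. In particular $\varphi$ has an image in $T$. By \eqref{phi} this image solves \eqref{sylvester}, so it is $\Omega$.

\smallskip
\textbf{Step 2: the entries of $\varphi$ lie in $F_{\sigma p}$ for each $p\in\Sigma$.} The module $F_p$ is generated by the elements $b=(f_0,g_0)c$, with $c\in\C[z,w]^{2d}$, whose image in $T$ is zero. For such a vector $c$ there are polynomial vectors $y_1,y_2$ with
$$(u,v)c=(z-\sZ)y_1+(w-\sW)y_2 .$$
The equations \eqref{vessel} can be written as $(u,v)M_0=\big((z-\sZ)v,\,(w-\sW)u\big)$. Multiply this identity by $M_0^{-1}c$ on the right and by $(z-\sZ)^{-1}(w-\sW)^{-1}$ on the left. We obtain
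$$(w-\sW)^{-1}\big((v,0)M_0^{-1}c-y_1\big)=(z-\sZ)^{-1}\big(y_2-(0,u)M_0^{-1}c\big).$$
Apart from powers of $s$, the denominators on the left depend only on $w$, and those on the right only on $z$. Hence both sides have entries in $\C[z,w,s^{-1}]$. Modulo $\cO$, the left side is the column with entries $\langle b,\varphi_i\rangle$. These classes are thus tame at $p$, and Lemma \ref{lem:module}(3) applies.

\smallskip
\textbf{Step 3: $\Omega$ is invertible.} Suppose that $\Omega\xi=0$. Then $\varphi\xi\in F_p$ for $p\in\Sigma$. By Steps 1 and 2, $\varphi\xi\in\cE_1\cap\cE_2=0$. It is therefore enough to show that
$$\mathcal N=\{\xi\in\C^N:\varphi\xi=0\}$$
is zero. By \eqref{phi2} and Lemma \ref{lem:module}(1), a vector $\xi$ lies in $\mathcal N$ if and only if $v^*\sW^{*j}\xi=0$ for all $j\geq0$, and also if and only if $u^*\sZ^{*j}\xi=0$ for all $j\geq0$. Thus $\mathcal N^\perp$ is invariant under $\sZ$ and $\sW$ and contains the columns of $u$ and $v$. Hence $\mathcal N^\perp=T$.

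\smallskip
\textbf{Step 4: the curve of the datum is $X$.} Define $P,Q$ by \eqref{darboux} and $f',g'$ by \eqref{newbasis}. The rows $f'$ and $g'$ have zero image in $T$, so their entries lie in $F_p$ for $p\in\Sigma$. They lie in $F_p$ for $p\in\sigma\Sigma$ by Step 2, since $F_p\supset F_p^0$ there. At all other points the two lattices agree. By Step 1, and Lemma \ref{lem:module}(4) applied to $X_0$, the entries of $f'$ lie in $\cE_1$ and those of $g'$ lie in $\cE_2$. Hence
$$f'=fa,\qquad g'=gb$$
for constant matrices $a,b$, and $[f',g']=b^*a$.

On the other hand, \eqref{phi2} gives $f'=f_0R_1(z)$ and $g'=g_0R_2(w)$, where the rational matrices $R_1,R_2$ equal $I$ at infinity. Since $R_2^*$ depends only on $z$, we have $[f',g']=R_2^*R_1$. Letting $z\to\infty$ gives $b^*a=I$.

The relations \eqref{relations1} now read
$$zg=g\,bAb^{-1}-f\,aQb^{-1},\qquad wf=f\,aA^*a^{-1}+g\,bPa^{-1}.$$
The entries of $(f,g)$ are linearly independent over $\C$. Comparing with Lemma \ref{lem:module}(1), we find
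$$A=b^{-1}A_Xb,\qquad P=b^{-1}P_X(b^*)^{-1},\qquad Q=b^*Q_Xb .$$
So the datum is positive, and by Lemma \ref{lem:triples} its curve is unitarily equivalent to $X$.
\end{proof}

Combining Theorem \ref{thm:holomorphic} with Theorem \ref{thm:pairs} and Lemma \ref{lem:grass}, we obtain the classification.

\begin{theorem}\label{thm:main}
Up to reparametrization and stable congruence, the minimal immersions of constant curvature of $S^2$ into unitary groups are exactly the maps
$$\psi=I-2D(I+\Lambda^*)^{-1}\pi_X^\perp(I-\Lambda)^{-1}D,\qquad D=(I-\Lambda\Lambda^*)^{1/2},$$
where $X$ is the curve of a positive Darboux datum, and $\Lambda$ is any element of the linear space $\fA(X)$ with $\|\Lambda\|\leq1$.

If the datum has degree $d$, then $\psi$ has curvature $4/d$. Its uniton number is the nilpotency index of $\Lambda$, and it is realized in $\U(n)$ if and only if $\rank D\leq n$. The immersions into complex Grassmannians are those for which $\Lambda$ anticommutes with a unitary involution preserving $X$.
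\end{theorem}

\begin{corollary}
Every minimal two-sphere of curvature $4/d$ in a unitary group is stably congruent to one in $\U(2d)$. There it can be deformed, through minimal immersions with the same induced metric, to a holomorphic curve in a Grassmannian.
\end{corollary}

\begin{proof}
We have $\dim V\leq2d$. The maps $\psi_{X,\theta\Lambda}$, for $0\leq\theta\leq1$, join $\psi_{X,\Lambda}$ to $\psi_{X,0}=\pi_X-\pi_X^\perp$.
\end{proof}

\section{Moduli, uniton numbers and $S^1$-invariance}\label{sec:moduli}

\subsection{The holomorphic moduli space}
Let $\mathfrak M_d$ be the set of unitary equivalence classes of reduced constantly curved curves of degree $d$. We do not divide by rotations. For an admissible triple, the coefficient of $w^d$ in \eqref{tau} shows that $A$ is nilpotent. So $\Phi=Q^{1/2}(z-A)^{-1}P^{1/2}$ is a $d\times d$ matrix polynomial in $z^{-1}$, of degree at most $d$ and without constant term, satisfying
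$$\det(I+\Phi^*\Phi)=(1+|z|^{-2})^d.$$
These polynomials form a compact real algebraic set, whose quotient by $\U(d)\times\U(d)$ is $\mathfrak M_d$. Thus $\mathfrak M_d$ is a compact semialgebraic space.

\begin{theorem}\label{thm:dimension}
The space $\mathfrak M_d$ has real dimension $(d-1)^2$. For $1\leq k\leq d$, it contains a family of dimension $(k-1)(2d-k-1)$ of reduced curves in $G_k(\C^{k+d})$.
\end{theorem}

\begin{proof}
Take $A=J_d$ and $P=\diag(1,P_1)$, with $P_1$ Hermitian of size $d-1$. Then
$$\tau=(zw)^d+\sum_{i,j=1}^dc_{ij}w^{d-i}z^{d-j}$$
for a Hermitian matrix $c$ depending polynomially on $(P_1,Q)$, and $c=Q$ when $P_1=0$. By the implicit function theorem, each small $P_1$ extends to an admissible triple near \eqref{veronese}, with $Q>0$.

A matrix $b$ commuting with $J_d$ is a polynomial in $J_d$. If it carries one of these matrices $P$ to another, comparison of first columns shows that it is a scalar of modulus one. So the triples are pairwise inequivalent. Those with $P_1\geq0$ of rank $k-1$ give the stated family. For $k=d$ its dimension is $(d-1)^2$.

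For the upper bound we use a theorem of Y. Yuan \cite[Theorem 4.1]{yuan}. It states that, if $\Delta$ is an integral curve on a smooth projective surface with $\Delta\cdot K\leq0$, where $K$ is the canonical class, then the stack of pure one-dimensional sheaves with Fitting support $d\Delta$ and given Euler characteristic has dimension at most $\frac12(d^2\Delta^2+d\,\Delta\cdot K)$. Here $\Delta^2=2$ and $\Delta\cdot K=-4$, so the bound is $d^2-2d$.

Let $\mathcal Y$ be the complex variety of quadruples $(A,A',P,Q)$ of arbitrary $d\times d$ matrices with $\tau=s^d$, where $A'$ replaces $A^*$ in $M$. Each quadruple defines such a sheaf $\mathcal F$ by \eqref{resolution}. As in Lemma \ref{lem:module}, the quadruple is recovered from the relations between the bases $f$ of $H^0(\mathcal F(0,-1))$ and $g$ of $H^0(\mathcal F(-1,0))$. So the isomorphisms between these sheaves are exactly the changes of the two bases which carry one quadruple to the other. Hence
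$$\dim_\C\mathcal Y-2d^2\leq d^2-2d.$$
The admissible triples are the fixed points of an antiholomorphic involution of $\mathcal Y$. They thus form a set of real dimension at most $3d^2-2d$.

Suppose that $X$ is not an orthogonal sum of two curves. Then its unitary automorphisms are scalar. By minimality of the realization, the stabilizer of its triple under \eqref{gauge} is $\U(1)$, and the orbit has real dimension $2d^2-1$. Such curves therefore fill a subset of $\mathfrak M_d$ of dimension at most $(d-1)^2$.

If $X$ is an orthogonal sum of curves of degrees $d'$ and $d''$, then its polynomial $\tau$ is the product of theirs. Since $s$ is irreducible, both summands are constantly curved. By induction, these sums fill a set of dimension at most $(d'-1)^2+(d''-1)^2\leq(d-1)^2$.
\end{proof}

\subsection{Curvature and uniton number}
The inequality in the next theorem is proved for all harmonic two-spheres of area $\pi d$. For $r=2$ it is due to C. K. Anand \cite{anand}.

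\begin{theorem}\label{thm:uniton}
Let $d$ and $r$ be positive integers. Some unitary group contains a minimal two-sphere of constant curvature $4/d$ and uniton number $r$ if and only if
$$d\geq \frac{r(r+1)(r+2)}6.$$
\end{theorem}

\begin{proof}
The right side equals $\sum_{j=0}^{r-1}(j+1)(r-j)$. For existence, take
$$X=\bigoplus_{j=0}^{r-1}\,(V_0^r\oplus\dots\oplus V^r_j)\subset(\C^{r+1})^r.$$
Let $\Lambda$ send each copy of $\C^{r+1}$ identically to the next, and the last copy to zero. This pair gives equality. Larger degrees are obtained by adding a Veronese curve on whose ambient space $\Lambda=0$.

Conversely, let $(X,\Lambda)$ be a pair with $U=\Lambda^{r-1}V\neq0$. We identify holomorphic subbundles with their spaces of rational sections. For $0\leq j<r$, define subbundles of $S^2\times U$ by
$$Y_j=\Lambda^{r-1-j}(X\cap\Lambda^jV).$$
Then $Y_j+\partial_zY_j\subset Y_{j+1}$ for $j<r-1$. Since $X$ is reduced, the fibers of $Y_0$ span $U$, and $Y_{r-1}\neq U$.

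The bundle $(X\cap\Lambda^jV)/(X\cap\Lambda^{j+1}V)$ maps generically onto $Y_j$. The kernel is a subsheaf of the trivial bundle with fiber $\Lambda^jV/\Lambda^{j+1}V$, so it has $c_1\leq0$. Summing over $j$ gives $\deg X\geq\sum_j\deg Y_j$. It remains to prove that $\deg Y_j\geq(j+1)(r-j)$.

Let $m=\dim U$. Choose a polynomial section $\ell$ of $Y_0$ whose values span $U$. For example, take $\ell=\sum_i z^{i\nu}x_i$, where the polynomial sections $x_i$ span $Y_0$ and $\nu$ is large. Then $\ell,\ell',\dots,\ell^{(m-1)}$ is a basis of $\C(z)\otimes U$. Let $I_j\subset\{0,\dots,m-1\}$ be the set of those $i$ for which $Y_j$ has a rational section
$$y_i=\ell^{(i)}+\sum_{i'<i}c_{ii'}\ell^{(i')}.$$
It has $k=\rank Y_j$ elements. We have $0\in I_0$ and $I_j\subset I_{j+1}$, and $i\in I_j$ implies $i+1\in I_{j+1}$ whenever $i+1<m$. Some $e<m$ does not belong to $I_{r-1}$, and necessarily $e\geq r$. Thus $I_j$ contains $0,\dots,j$ and omits the $r-j$ larger numbers $e-(r-1-j),\dots,e$. Hence
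$$\delta:=\sum_{a=m-k}^{m-1}a-\sum_{i\in I_j}i=\#\{(i,i'):i<i'<m,\ i\in I_j,\ i'\notin I_j\}\geq(j+1)(r-j).$$

Near a generic point $z_0$, the sections $y_i$, $i\in I_j$, form a frame of $Y_j$. Put $\zeta=z-z_0$. In the basis $\ell^{(a)}(z_0)$ of $U$, the $a$th component of $y_i$ is
$$\zeta^{a-i}\Big(\frac1{(a-i)!}+O(\zeta)\Big),$$
where $1/(a-i)!=0$ for $a<i$. The determinant of $\big(1/(a-i)!\big)$, for $m-k\leq a<m$ and $i\in I_j$, is nonzero. Indeed, multiplying column $i$ by $(m-1-i)!$ turns it into a Vandermonde determinant, up to sign. So one Pl\"ucker coordinate of $Y_j$ vanishes at $z_0$ to order exactly $\delta$, and $\deg Y_j\geq\delta$.
\end{proof}

\subsection{An example in $\U(4)$}
A harmonic map is \emph{$S^1$-invariant} if it has an extended solution with values in a conjugacy class of homomorphisms $S^1\to\U(n)$. Such a map is congruent to a map into a Grassmannian. By \cite[\S5]{PR}, totally unramified constantly curved minimal spheres in $\U(3)$ are $S^1$-invariant. Here \emph{totally unramified} means that the osculating spaces of the associated curve have constant dimension.

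\begin{theorem}
There is a totally unramified minimal immersion $S^2\to\U(4)$, of curvature $1$ and uniton number $2$, which is not congruent to any map into a Grassmannian. In particular, it is not $S^1$-invariant.
\end{theorem}

\begin{proof}
Let $\alpha=(10+4\sqrt5)/25$ and $\beta=10-4\sqrt5$. Then
$$\alpha\beta=\tfrac45,\qquad 5\alpha+\tfrac15\beta=4,\qquad \alpha+\beta<4.$$
Put $c=\sqrt{(4-\alpha-\beta)/\beta}$, $x=(1,\sqrt\alpha\,z,z^2/\sqrt5)$ and $G=\diag(\frac15,1,1)$. In $V=\C^3\oplus\C^3$ define
$$X=\Span\{(x,ce_2),\,(0,Gx),\,(0,Gx')\},\qquad\Lambda(\xi,\eta)=(0,G\xi).$$
The curve $X$ is the image of $V_0^2\oplus(V_0^2\oplus V^2_1)$ under a linear automorphism of $V$, so it is reduced and totally unramified. With $t=z\bar z$, the Gram determinant of the three generators is
\begin{align*}
&\|x\|^2\|Gx\wedge Gx'\|^2+c^2|\det(Gx,Gx',e_2)|^2\\
&\qquad=\frac\alpha{25}\Big[\big(1+\alpha t+\tfrac15t^2\big)\big(1+\beta t+5t^2\big)+(4-\alpha-\beta)t\Big]=\frac\alpha{25}(1+t)^4 .
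\end{align*}
So $X$ is constantly curved of degree $4$. Moreover $\Lambda\in\fA(X)$, $\|\Lambda\|=1$, $\Lambda^2=0$ and $\rank(I-\Lambda\Lambda^*)=4$. Theorem \ref{thm:pairs} gives a minimal immersion into $\U(4)$ of curvature $1$ and uniton number $2$.

Suppose that $\varepsilon$ is an involution as in Lemma \ref{lem:grass}. It preserves $\im\Lambda$, and hence both summands of $V$. On the first summand it preserves every line $\C x(z)$, so it is $\pm I$. As it anticommutes with $\Lambda$, it is $\mp I$ on the second. Then $(x,-ce_2)\in X$, and so $e_2\in\Span\{Gx,Gx'\}$. This is false for $z\neq0$.
\end{proof}

\end{document}
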